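\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathbb{L}}
\newcommand{\Ic}{\mathbb{I}}
\newcommand{\Fc}{\mathbb{F}}
\newcommand{\Od}{\mathbb{O}}

\title{A converse to the Lee-Yang theorem, Ising chains, and prescribed zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Lee-Yang theorem, the Laplace transform of the magnetization of an Ising ferromagnet vanishes only on the imaginary axis. The inverse problem asks which random variables with this property come from ferromagnets. We show that all of them do, up to one explicit factor, and that nearest-neighbour chains in a uniform field suffice. For instance, given $2<p<3$, there is a single series $Y$ of independent signs such that a symmetric variable $X$ with $\E e^{|X|^p}\le2$ has the Lee-Yang property if and only if $X+Y$ is a weak limit of magnetizations of ferromagnetic chains. After a Gaussian renormalization, one factor serves all Lee-Yang variables of variance at most one. The order of growth of the factor is optimal, and the renormalization cannot be avoided. The proofs rest on a criterion which recognizes the partition function of a chain from the signs of the power sums of its zeros. We also obtain a converse for free energies, in which the factor is a power of the gamma function, and we apply it to the Riemann $\xi$ function.
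\end{abstract}

\maketitle

\section{Introduction}

In 1952, Lee and Yang \cite{LY} located the zeros of the functions
\begin{equation}\label{eq:Z}
Z(h)=\E e^{hM},\qquad M=\sum_{i=1}^N\lambda_i\sigma_i,
\end{equation}
where $\sigma\in\{-1,1\}^N$ has a law proportional to $\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j)$, and $J_{ij}\ge0$, $\lambda_i\ge0$. We call such a system a ferromagnet, $M$ its magnetization and $Z$ its partition function. Say that a symmetric random variable $X$ has the \emph{Lee-Yang property} if $F_X(h)=\E e^{hX}$ is entire and has only imaginary zeros. Their theorem asserts that $M$ has this property. We are concerned with the inverse problem: to what extent does every variable with the Lee-Yang property come from ferromagnets?

The classical positive instances are due to Griffiths \cite{Gr}, for uniform laws, and to Simon and Griffiths \cite{SG}, for densities proportional to $e^{-ax^4+bx^2}$. These laws are weak limits of magnetizations, and this is how their Lee-Yang theorems were first proved. Interest in the general problem comes also from the theory of entire functions. Kac \cite{Kac} observed that a lemma used by P\'olya \cite{Po}, in his study of an approximation of the Riemann $\xi$ function, yields a case of the Lee-Yang theorem. Since then one has asked whether ferromagnets provide a general method for proving that zeros lie on a line, see Newman \cite{New91} and \cite[Section 1.3]{CS}.

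The literal converse is false. The function $(1+h^2)e^{h^2/2}$ is the Laplace transform of a probability density, but it violates the inequality of Griffiths, Hurst and Sherman \cite{GHS}. The closest positive results that we know are of a different nature. Ruelle \cite{Ru} characterized ferromagnets among the interactions whose multivariate partition function has the Lee-Yang property at all temperatures, so that his hypothesis involves much more than one law. Alon, Cohen and Vinzant \cite{ACV} showed that every real-rooted exponential polynomial is a restriction of a Lee-Yang polynomial, but the latter need not be the partition function of a ferromagnet.

We prove that the converse becomes true once free spins are added, and that these spins can be chosen once and for all. Let $(\epsilon_k)$ be independent fair signs, let $2<p<3$, and put
\[
Y=c_p\sum_{k\ge1}\frac{\epsilon_k}{k^{1-1/p}},
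\]
with $c_p$ large enough. Then a symmetric variable $X$, independent of $Y$ and such that $\E e^{|X|^p}\le2$, has the Lee-Yang property if and only if $X+Y$ is a weak limit of magnetizations of one-dimensional nearest-neighbour ferromagnets. This is Corollary \ref{cor:laws}. Corollary \ref{cor:all} removes the tail condition, at the price of a Gaussian renormalization, and characterizes all Lee-Yang variables. Both follow from Theorem \ref{thm:main}, and Proposition \ref{prop:sharp} shows that neither the order of growth of the added factor nor the renormalization can be improved.

Our second aim is the corresponding problem in the thermodynamic limit. Theorem \ref{thm:free} shows that a distribution of zeros obeying a law of Riemann-von Mangoldt type gives the free energy of ferromagnetic chains, up to a power of the gamma function. This factor has no zeros at all. We stress that we do not describe the limits of \eqref{eq:Z} without any factor. In particular, we do not decide whether $\xi$ alone is such a limit, although we show that P\'olya's approximation is one.

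There are two steps in the proofs. First, zeros on the unit circle whose power sums are non-positive are those of a ferromagnetic chain. Here we use the link between Ising chains and the Szeg\H{o} recursion, developed by Damanik, Munger and Yessen \cite{DMY}. It follows that all small perturbations of a suitably bent arithmetic progression are zero sets of limits of chains. Second, we cut the prescribed zeros, together with those of the added factor, into such progressions.

Section \ref{sec:classes} introduces the classes of functions under study and the power sum criterion. Section \ref{sec:conv} contains the converse theorem, and Section \ref{sec:free} deals with free energies and examples. All proofs are in Section \ref{sec:proofs}.

\section{The Lee-Yang class and the Ising classes}\label{sec:classes}

Let $\Lc$ be the set of entire functions
\[
F(h)=e^{bh^2}\prod_j\Big(1+\frac{h^2}{\gamma_j^2}\Big),\qquad b\ge0,\quad\gamma_j>0,\quad\sum_j\gamma_j^{-2}<\infty,
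\]
where the product may be finite or empty. We write $n_F(r)=\#\{j;\ \gamma_j\le r\}$. Sets of zeros are always counted with multiplicity. We shall use the following known facts.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \cite{LY} Every partition function \eqref{eq:Z} belongs to $\Lc$.
\item \cite{GHS} Every partition function satisfies $(\log Z)'''\le0$ on $[0,\infty)$.
\item If $X$ has the Lee-Yang property, then $F_X\in\Lc$.
\item A weak limit of variables with the Lee-Yang property has this property.
\end{enumerate}
\end{theorem}

Item (3) follows from a theorem of Gol'dberg and Ostrovskii, see \cite[Proposition 8]{KPS}. Item (4) is \cite[Theorem 19]{KPS}, which extends a result of Newman and Wu \cite{NW}.

A ferromagnet is a \emph{chain of step $\delta>0$} if all $\lambda_i$ equal $\delta$ and only the couplings $J_k=J_{k,k+1}$ may be non-zero. We allow $J_k=\infty$, meaning that $\sigma_k=\sigma_{k+1}$. This does not affect the limits defined next.

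\begin{definition}
Consider sequences of partition functions $Z_n$. We denote by
\begin{enumerate}
\item $\Ic$ the set of locally uniform limits on $\C$ of $Z_n$;
\item $\widehat\Ic$ the set of locally uniform limits on $\C$ of $e^{-b_nh^2}Z_n(h)$, with $b_n\in\R$;
\item $\Fc$ the set of finite pointwise limits on $(0,\infty)$ of $w_n\log Z_n$, with $w_n>0$.
\end{enumerate}
The subsets obtained from chains alone are written $\Ic_1$, $\widehat\Ic_1$ and $\Fc_1$. The elements of $\Fc$ are called free energies.
\end{definition}

\begin{proposition}\label{prop:closure}
\begin{enumerate}
\item The set $\Ic_1$ contains $\cosh h$ and $e^{bh^2}$, $b\ge0$. It is stable under dilations, products and locally uniform limits.
\item The set $\Fc_1$ is a convex cone which is stable under finite pointwise limits and contains $\log F$ for $F\in\Ic_1$. If $(f_x)$ is a measurable family in $\Fc_1$, and its integral with respect to a $\sigma$-finite measure is finite on $(0,\infty)$, then this integral is in $\Fc_1$.
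\item If $f\in\Fc$, then $f'$ extends holomorphically to $\Re h>0$.
\end{enumerate}
\end{proposition}

\subsection{A power sum criterion}

\begin{proposition}\label{prop:power}
Let $N$ be even and $0<\theta_1<\dots<\theta_{N/2}<\pi$. Assume that
\[
\sum_j\cos(k\theta_j)\le0,\qquad k=1,\dots,N-1.
\]
Then $\prod_j\big(1+\sinh^2h/\sin^2(\theta_j/2)\big)$ is the partition function of a chain of step $1$ with $N$ spins.
\end{proposition}

For the roots of $z^N+1$ all these sums vanish, and the chain is rigid. A slight bending of the corresponding progression makes the inequalities strict and leaves room for perturbations. Throughout, we set
\[
\Od=\{1,3,5,\dots\},\qquad\omega_n=n+\frac1{50n},\qquad\varepsilon=\frac1{500}.
\]

\begin{definition}
An \emph{admissible progression} is a set $\{\tau(\omega_n+e_n);\ n\in\Od\}$, where $\tau>0$ and the real numbers $e_n$ satisfy
\begin{equation}\label{eq:adm}
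\Big|\sum_{n\in\Od,\,n<2^j}e_n\sin(ny)\Big|\le\varepsilon\qquad\text{for all }y\in\R,\ j\ge1.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:prog}
If $\mathcal A$ is an admissible progression, then $\prod_{\gamma\in\mathcal A}(1+h^2/\gamma^2)\in\Ic_1$.
\end{proposition}

\section{The converse to the Lee-Yang theorem}\label{sec:conv}

For $\alpha>\frac12$ and $c>0$, we introduce the entire functions
\[
G_{\alpha,c}(h)=\prod_{k\ge1}\cosh\Big(\frac{ch}{k^\alpha}\Big),\qquad
\widehat G_c(h)=\prod_{k\ge1}\cosh\Big(\frac{ch}{\sqrt k}\Big)e^{-c^2h^2/(2k)}.
\]
The first one is the Laplace transform of $c\sum_k\epsilon_kk^{-\alpha}$. Here is our main result.

\begin{theorem}\label{thm:main}
For each $\alpha\in[\frac12,\frac23)$ there is a constant $C_\alpha$ with the following property. Let $F\in\Lc$ and $K>0$ satisfy $n_F(r)\le Kr^{1/\alpha}$ for all $r>0$, and let $c\ge C_\alpha K^\alpha$.
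\begin{enumerate}
\item If $\alpha>\frac12$, then $FG_{\alpha,c}\in\Ic_1$.
\item If $\alpha=\frac12$, then $F\widehat G_c\in\widehat\Ic_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The point is that the factor does not depend on the zeros of $F$. Trivially, $F$ divides $\prod_j\cosh(\pi h/2\gamma_j)$. But to write down that product one must already know that the zeros are imaginary, and where they are.
\end{remark}

\begin{corollary}\label{cor:all}
There is an absolute constant $c$ such that the following are equivalent for every symmetric variable $X$ with $F_X$ entire and $\E X^2\le1$:
\[
X\text{ has the Lee-Yang property};\qquad F_X\widehat G_c\in\widehat\Ic_1;\qquad F_X\widehat G_c\in\widehat\Ic.
\]
\end{corollary}

\begin{corollary}\label{cor:laws}
For $2<p<3$ there is $c_p>0$ with the following property. Let $Y=c_p\sum_k\epsilon_kk^{-(1-1/p)}$, and let $X$ be symmetric, independent of $Y$, with $\E e^{|X|^p}\le2$. Then the following are equivalent.
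\begin{enumerate}
\item $X$ has the Lee-Yang property.
\item $X+Y$ is a weak limit of magnetizations of chains.
\item $X+Y$ is a weak limit of magnetizations of ferromagnets.
\end{enumerate}
\end{corollary}

After a change of scale, this applies to all bounded symmetric variables, to all densities proportional to $e^{-P}$ with $P$ an even polynomial of degree at least four, and to the density whose Fourier transform is the normalized Riemann function $\xi(\frac12+it)/\xi(\frac12)$.

Note that $\log G_{\alpha,c}(h)$ is of order $h^{1/\alpha}$ as $h\to\infty$. The next result says that no smaller order would do.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Let $\alpha\in(\frac12,\frac23)$ and $K>0$. Suppose that $G$ is entire and that $F_XG\in\Ic$ for every Lee-Yang variable $X$ with $n_{F_X}(r)\le Kr^{1/\alpha}$ for all $r$. Then
\[
\liminf_{h\to\infty}h^{-1/\alpha}\log G(h)>0.
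\]
\item There is no entire function $G$ such that $F_XG\in\Ic$ for every Lee-Yang variable $X$ with $\E X^2\le1$.
\end{enumerate}
\end{proposition}

\section{Free energies with a prescribed distribution of zeros}\label{sec:free}

In the thermodynamic limit the zeros are described by a positive measure $\mu$ on $(0,\infty)$, to which we associate
\[
f_\mu(h)=\int_0^\infty\log\Big(1+\frac{h^2}{t^2}\Big)\mu(dt),\qquad h>0.
\]

\begin{theorem}\label{thm:free}
Let $A,C_0>0$, $B\in\R$, $0<\theta<1$ and $0<t_0\le1$. Assume that
\begin{equation}\label{eq:RvM}
|\mu((0,t])-At\log t-Bt|\le C_0t^\theta,\qquad t\ge1,
\end{equation}
and that, on $(0,t_0)$, $\mu$ has a $C^1$ density $\varrho$ with $\varrho\le C_0$ and $|\varrho'(t)|\le C_0t$. Then there is $m_0$, depending only on $A,B,C_0,\theta,t_0$, such that
\[
h\mapsto f_\mu(h)+m\log\frac{\Gamma(a+h)}{\Gamma(a)}
\]
belongs to $\Fc_1$ for all $m\ge m_0$ and $a\in[\frac32,2]$.
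\end{theorem}

\subsection{The Riemann $\xi$ function}
Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $s_0\in[\frac12,1]$, put
\[
f_{s_0,m}(h)=\log\frac{\xi(s_0+h)\,\Gamma(1+s_0+h)^m}{\xi(s_0)\,\Gamma(1+s_0)^m}.
\]

\begin{corollary}\label{cor:zeta}
There is an absolute constant $m_0$ such that, for all $m\ge m_0$ and $s_0\in[\frac12,1]$, the following are equivalent:
\[
\zeta(s)\ne0\text{ for }\Re s>s_0;\qquad f_{s_0,m}\in\Fc_1;\qquad f_{s_0,m}\in\Fc.
\]
\end{corollary}

\begin{remark}
The case $s_0=\frac12$ is the Riemann hypothesis. Machine-checked proofs of it are reported in \cite{TL}. We do not use them. Granting them, $f_{1/2,m}$ is unconditionally a free energy of ferromagnetic chains. Our couplings are built from the zeros, so the corollary does not provide another proof.
\end{remark}

\subsection{Examples which need no factor}
We end with the functions studied by P\'olya \cite{Po} and discussed by Kac \cite{Kac}.

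\begin{proposition}\label{prop:polya}
For $a>0$, the Laplace transform of the probability density proportional to $e^{-a\cosh x}$ is in $\Ic_1$. That of P\'olya's density, proportional to $\cosh(9x/2)e^{-2\pi\cosh2x}$, is in $\Ic$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:classes}}

\subsubsection{Proof of Proposition \ref{prop:closure}}
Stability of $\Ic_1$ under dilations and limits is clear. Take a chain of step $\delta$, and let $\delta'\le\delta$. Replace each spin by $\lfloor\delta/\delta'\rfloor$ rigidly coupled spins. This gives a chain of step $\delta'$ whose partition function tends to the original one as $\delta'\to0$. Two chains can therefore be approximated by chains with a common step. Joining these by a zero coupling multiplies their partition functions. Since $e^{bh^2}=\lim_n\cosh^n(h\sqrt{2b/n})$, item (1) follows.

The functions $w\log Z$ are non-negative and convex, so that pointwise convergence on $(0,\infty)$ is locally uniform. By a diagonal argument, $\Fc_1$ is closed and contains $w\log F$ for $F\in\Ic_1$, $w>0$. When $w/w'$ is rational, $w\log Z+w'\log Z'$ is of this form by (1). Hence $\Fc_1$ is a convex cone. An integral against a probability measure is almost surely the limit of empirical means at all rational $h$, and then at all $h$ by convexity. The $\sigma$-finite case follows by monotone convergence. This proves (2).

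Finally, let $f_n=w_n\log Z_n\to f$. By Theorem \ref{thm:known}(1), $f_n'$ is a combination, with non-negative coefficients, of the functions $h$ and $(h+i\gamma)^{-1}+(h-i\gamma)^{-1}$. It is thus holomorphic with non-negative real part on $\Re h>0$. Moreover $0\le f_n'(1)\le f_n(2)$ is bounded. Hence a subsequence of $(f_n')$ converges locally uniformly to a holomorphic function, which equals $f'$ on $(0,\infty)$. \qed

\subsubsection{Proof of Proposition \ref{prop:power}}
Put a unit mass at each of the $N$ points $e^{\pm i\theta_j}$. For $k<N$, let $T_k$ be the Gram matrix of $1,z,\dots,z^k$ for this measure. It is real, symmetric and positive definite, and its off-diagonal entries are non-positive by assumption. For large $s$ we have $T_k=s(I-Q)$, where $Q$ has non-negative entries and spectrum in $[0,1)$. Thus $T_k^{-1}=s^{-1}\sum_{l\ge0}Q^l$ has non-negative entries, as in the classical lemma of Stieltjes.

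Let $\Phi_k$ be the monic orthogonal polynomial of degree $k<N$. Its vector of coefficients is $\|\Phi_k\|^2$ times the last column of $T_k^{-1}$, so that $a_k=\Phi_k(0)\ge0$. Put also
\[
\Phi_N(z)=\prod_j(z^2-2z\cos\theta_j+1),\qquad a_N=\Phi_N(0)=1,
\]
and $\Phi_k^*(z)=z^k\Phi_k(1/z)$. For $1\le k\le N$, both $\Phi_k-z\Phi_{k-1}$ and $\Phi_{k-1}^*$ have degree less than $k$ and are orthogonal to $z,\dots,z^{k-1}$. They are therefore proportional, which is the Szeg\H{o} recursion \cite[Section 1.5]{Si}:
\[
\Phi_k=z\Phi_{k-1}+a_k\Phi_{k-1}^*,\qquad\Phi_k^*=a_kz\Phi_{k-1}+\Phi_{k-1}^*.
\]
It gives $\|\Phi_k\|^2=(1-a_k^2)\|\Phi_{k-1}\|^2$, and hence $a_k\in[0,1)$ for $1\le k<N$.

Now set $U_k=z\Phi_{k-1}$ and $W_k=\Phi_{k-1}^*$. Then
\[
U_1=z,\quad W_1=1,\quad U_{k+1}=z(U_k+a_kW_k),\quad W_{k+1}=a_kU_k+W_k.
\]
These are the recursions for the weights of a chain of $k$ spins whose last spin is $+1$ and $-1$ respectively. Consequently,
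\[
\Phi_N(z)=U_N+W_N=\sum_{\sigma\in\{-1,1\}^N}z^{\#\{k;\,\sigma_k=1\}}\prod_{k;\,\sigma_k\ne\sigma_{k+1}}a_k.
\]
The chain with $e^{-2J_k}=a_k$ is ferromagnetic, and its partition function is $e^{-Nh}\Phi_N(e^{2h})/\Phi_N(1)$. This is the stated product, because $\cosh2h-\cos\theta=2\sinh^2h+2\sin^2(\theta/2)$. \qed

\subsubsection{Proof of Proposition \ref{prop:prog}}
By dilation we may take $\tau=1$. Write $\omega_n+e_n=n+d_n$. Parseval's identity and \eqref{eq:adm} give $\sum e_n^2\le2\varepsilon^2$. As $\sum_{n\in\Od}n^{-2}=\pi^2/8$, we obtain
\begin{equation}\label{eq:l2}
\frac\pi2\sum_{n\in\Od}d_n^2\le\frac\pi2\Big(\frac{\pi}{50\sqrt8}+\frac{\sqrt2}{500}\Big)^2<\frac1{1000}.
\end{equation}
Let $N\ge4$ be a power of two. Sums and products below run over $n\in\Od$, $n<N$. The $N/2$ angles $\theta_n=\pi(n+d_n)/N$ are distinct and lie in $(0,\pi)$. Fix $1\le k\le N-1$ and put $y=\pi k/N$.

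We first bound from below
\[
S(y)=\sum_n\frac{\sin ny}{n}=\int_0^y\frac{\sin Nu}{2\sin u}\,du.
\]
As $S(\pi-y)=S(y)$, we may assume for this purpose that $k\le N/2$. Cutting the integral at the multiples of $\pi/N$ gives an alternating sum $I_1-I_2+\cdots$ with decreasing terms, whence $S(y)\ge I_1-I_2$. For $0\le u\le\pi/N$ we have $\sin(u+\pi/N)\ge\sin2u\ge\sqrt2\sin u$. So $I_2\le I_1/\sqrt2$, and
\[
S(y)\ge\frac{1-2^{-1/2}}2\int_0^\pi\frac{\sin u}u\,du>\frac14.
\]
Next, $\sum_n\cos ny=\sin(Ny)/(2\sin y)=0$. Taylor's formula, \eqref{eq:adm} and \eqref{eq:l2} then yield
\[
\sum_n\cos k\theta_n\le-y\sum_nd_n\sin ny+\frac{y^2}2\sum_nd_n^2\le-y\Big(\frac1{200}-\frac1{500}-\frac1{1000}\Big)<0.
\]
By Proposition \ref{prop:power}, the function
\[
\prod_n\Big(1+\frac{\sinh^2(\pi h/2N)}{\sin^2(\pi(n+d_n)/2N)}\Big)
\]
is the partition function of a chain. As $N\to\infty$, the $n$th quotient tends to $h^2/(n+d_n)^2$. It is $O(n^{-2})$, uniformly in $N$ and in bounded $h$, since $\sin u\ge2u/\pi$ on $[0,\pi/2]$. The products therefore converge locally uniformly to the required function. \qed

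\subsection{Proofs of Section \ref{sec:conv}}

\subsubsection{A decomposition into progressions}

\begin{lemma}\label{lem:part}
Let $\rho\in(\frac32,2]$, $x_k=k^{1/\rho}$ and $\mathcal B_k=\{nx_k;\ n\in\Od\}$. There is $\eta>0$, depending only on $\rho$, with the following property. If a multiset $\mathcal Z\subset(0,\infty)$ has at most $\eta r^\rho$ points in $(0,r]$ for every $r$, then the multiset union of $\mathcal Z$ and of all the $\mathcal B_k$, $k\ge1$, can be partitioned into admissible progressions and some of the sets $\mathcal B_k$.
\end{lemma}

\begin{proof}
Choose $\eta\le10^{-3}$ such that
\begin{equation}\label{eq:eta}
30\eta\sum_{j\ge1}\sqrt j\,2^{-j(\rho-3/2)}\le\varepsilon,
\end{equation}
and put $\delta_n=10\eta n^{1-\rho}\le10^{-2}$.

\emph{The algorithm.} We keep a multiset of pending points, initially $\mathcal Z$, and a set of used indices, initially empty. As long as there is a pending point, we perform the following step.
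\begin{enumerate}
\item Remove a smallest pending point $g$. Set $\tau=g/\omega_1$ and $e_1=0$.
\item For each odd $n\ge3$, choose an unused index $k$ with $x_k=\tau(\omega_n+e_n)$ and $|e_n|\le\delta_n$, in such a way that \eqref{eq:adm} holds. The point $g$ and these $x_k$ form an admissible progression.
\item Declare each of these indices $k$ used, and declare the other points of $\mathcal B_k$ pending.
\end{enumerate}
We prove by induction that every step can be carried out.

\emph{The number of pending points.} Let $S_l(r)$ count the points of $(0,r]$ which have been pending at some time up to the end of step $l$. We claim that
\begin{equation}\label{eq:S}
S_l(r)\le3\eta r^\rho,\qquad r>0.
\end{equation}
This holds for $l=0$. The point chosen for $n$ in (2) satisfies $x_k\ge0.97ng$. Hence, for each pair of odd integers $n,n'\ge3$, a step started at $g$ creates exactly one pending point, namely $n'x_k$, and it is at least $0.97nn'g$. By convexity,
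\[
\sum_{n\in\Od,\,n\ge3}n^{-\rho}\le\frac12\int_2^\infty x^{-3/2}dx=2^{-1/2}.
\]
The starting points of steps $1,\dots,l$ are all counted by $S_{l-1}$. Therefore
\[
S_l(r)\le\eta r^\rho+\sum_{n,n'}S_{l-1}\Big(\frac r{0.97nn'}\Big)\le\eta r^\rho\Big(1+\frac{3}{2(0.97)^2}\Big)\le3\eta r^\rho.
\]
In particular the pending multiset is locally finite, so (1) makes sense. The successive starting points are non-decreasing, because every point created by a step exceeds its starting point.

\emph{Unused indices are available.} Consider a step with starting point $g$, and an odd $n\ge3$. Let $I$ be either of the intervals
\[
[\tau(\omega_n-\delta_n),\tau\omega_n),\qquad(\tau\omega_n,\tau(\omega_n+\delta_n)].
\]
Its left end is at least $\frac23n\tau$. So the number of $k$ with $x_k\in I$ is at least
\[
\rho\,(\tfrac23n\tau)^{\rho-1}\tau\delta_n-1\ge10\eta\tau^\rho-1\ge6\eta g^\rho.
\]
In the last inequality we used $\tau=g/1.02$, and $1\le3\eta g^\rho$, which follows from \eqref{eq:S} since $g$ has been pending.

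An earlier step, with starting point $g'\le g$, used points $x_k$ at mutual distances at least $g'/\omega_1$. At most $1+\delta_ng/g'$ of them lie in $I$. Summation by parts and \eqref{eq:S} give
\[
\sum_{g'}\frac1{g'}\le3\eta g^{\rho-1}\Big(1+\frac1{\rho-1}\Big)\le9\eta g^{\rho-1}.
\]
Hence at most $(3+9\delta_n)\eta g^\rho<6\eta g^\rho$ used indices have $x_k\in I$. Each of the two intervals thus contains an unused $x_k$. This provides two possible values $e_n^-<0<e_n^+$ for $e_n$. The intervals attached to different $n$ are disjoint.

\emph{The choice of signs.} We follow the method of Salem and Zygmund \cite{SZ}. Choose the $e_n\in\{e_n^-,e_n^+\}$ independently at random, with mean zero. For $j\ge1$, let
\[
Q_j(y)=\sum_{n\in\Od,\ 2^j<n<2^{j+1}}e_n\sin ny,\qquad D_j=10\eta\,2^{-j(\rho-1)}.
\]
This sum has $2^{j-1}$ terms, each bounded by $D_j$. By Hoeffding's inequality, for each $y$,
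\[
\Pp\big(|Q_j(y)|\ge2\sqrt j\,2^{j/2}D_j\big)\le2e^{-4j}.
\]
Take a net of $2\cdot4^j$ points such that each $y\in[0,\pi]$ is within $4^{-j}$ of one of them. Since $4^{j+1}e^{-4j}<1$, there is a choice for which none of the above events occurs on the net. As $|Q_j'|\le4^jD_j$, and $Q_j$ is odd and $2\pi$-periodic, this choice satisfies
\[
\sup_y|Q_j(y)|\le3\sqrt j\,2^{j/2}D_j=30\eta\sqrt j\,2^{-j(\rho-3/2)}.
\]
Making such a choice for every $j$ and using \eqref{eq:eta}, we obtain \eqref{eq:adm}. The step can therefore be completed.

\emph{Conclusion.} By \eqref{eq:S}, only finitely many points below a given level are ever pending. Every pending point is thus eventually removed. The progressions contain, exactly once, each point of $\mathcal Z$ and each point of those $\mathcal B_k$ whose index gets used. The other sets $\mathcal B_k$ are left intact.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}
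Let $\rho=1/\alpha$, take $\eta$ from Lemma \ref{lem:part}, and set $C_\alpha=\frac\pi2\eta^{-\alpha}$. The dilation $h\mapsto\pi h/2c$ reduces the theorem to the case where $c=\pi/2$ and $n_F(r)\le\eta r^\rho$. Let $\mathcal Z=\{\gamma_j\}$, and let $\mathcal U$ be the union considered in the lemma. Recall that
\[
\cosh\Big(\frac{\pi h}{2x_k}\Big)=\prod_{\gamma\in\mathcal B_k}\Big(1+\frac{h^2}{\gamma^2}\Big),\qquad\sum_{\gamma\in\mathcal B_k}\gamma^{-2}=\frac{\pi^2}{8x_k^2}.
\]
Enumerate the parts $\mathcal U_1,\mathcal U_2,\dots$ of the partition, and let $F_l(h)=\prod_{\gamma\in\mathcal U_l}(1+h^2/\gamma^2)$. By Propositions \ref{prop:closure} and \ref{prop:prog}, every product $F_1\cdots F_l$ is in $\Ic_1$.

If $\alpha>\frac12$, then $\sum_{\gamma\in\mathcal U}\gamma^{-2}<\infty$. The product over $\mathcal U$ converges absolutely, and $FG_{\alpha,c}$ is the locally uniform limit of $e^{bh^2}F_1\cdots F_l$. This proves (1).

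If $\alpha=\frac12$, then $\sum_{\gamma\in\mathcal U}\gamma^{-4}<\infty$, and for some real $b'$
\[
F(h)\widehat G_c(h)=e^{b'h^2}\prod_{\gamma\in\mathcal U}\Big(1+\frac{h^2}{\gamma^2}\Big)e^{-h^2/\gamma^2}.
\]
This product is again absolutely convergent. It is therefore the locally uniform limit of $e^{-b_lh^2}F_1\cdots F_l$ for suitable real $b_l$, which proves (2). \qed

\subsubsection{Proof of Corollaries \ref{cor:all} and \ref{cor:laws}}
Let $X$ have the Lee-Yang property, with $\E X^2\le1$. By Theorem \ref{thm:known}(3), $F_X\in\Lc$, and $\E X^2=2b+2\sum\gamma_j^{-2}$. Hence $n_{F_X}(r)\le r^2/2$, and Theorem \ref{thm:main}(2) applies with $c=C_{1/2}$. Conversely, by the Lee-Yang and Hurwitz theorems, the elements of $\widehat\Ic$ have only imaginary zeros. So do their entire factors. This proves Corollary \ref{cor:all}.

For Corollary \ref{cor:laws}, let $\alpha=1-1/p\in(\frac12,\frac23)$ and $\rho=1/\alpha$. Young's inequality gives $|F_X(h)|\le2e^{|h|^\rho}$. If (1) holds, then $F_X\in\Lc$, and Jensen's formula on the disc of radius $er$ yields
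\[
2n_{F_X}(r)\le\log2+(er)^\rho.
\]
As $n_{F_X}(r)$ is a non-negative integer, $n_{F_X}(r)\le(er)^\rho$. Theorem \ref{thm:main}(1), with $c_p=eC_\alpha$, shows that $F_{X+Y}\in\Ic_1$. Convergence of the Laplace transforms implies weak convergence, so (2) holds. Clearly (2) implies (3). If (3) holds, then $F_XF_Y$ has only imaginary zeros by Theorem \ref{thm:known}(1) and (4), and (1) follows. \qed

\subsubsection{Proof of Proposition \ref{prop:sharp}}
Let $G$ have the property considered in either item. Taking $X=0$ shows that $G\in\Ic$, so that $g=\log G$ is smooth, even and convex on $\R$.

The density $x^2e^{-x^2/2}/\sqrt{2\pi}$ has Laplace transform $(1+h^2)e^{h^2/2}$. Thus, for an integer $n\ge0$ and $r>0$,
\[
F(h)=\Big(1+\frac{h^2}{r^2}\Big)^ne^{nh^2/(2r^2)}
\]
is the Laplace transform of a Lee-Yang variable of variance $3n/r^2$. A direct computation gives $(\log F)'''(2r)=\frac8{125}nr^{-3}$. The inequality of Theorem \ref{thm:known}(2) passes to limits. So $FG\in\Ic$ implies that $-g'''(2r)\ge\frac8{125}nr^{-3}$.

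In the first item take $\rho=1/\alpha$ and $n=\lfloor Kr^\rho\rfloor$. In the second take $\rho=2$ and $n=\lfloor r^2/3\rfloor$. In both cases there is $c>0$ such that $-g'''(u)\ge cu^{\rho-3}$ for large $u$. Since $g''\ge0$, we get
\[
g''(h)\ge c\int_h^\infty u^{\rho-3}du
\]
for large $h$. When $\rho<2$, two integrations give (1). When $\rho=2$ the integral is infinite, a contradiction which proves (2). \qed

\subsection{Proofs of Section \ref{sec:free}}
Let us call a positive measure $\mu$ \emph{realizable} if $f_\mu\in\Fc_1$. By Proposition \ref{prop:closure}(2), a mixture $\mu$ of realizable measures is realizable as soon as $f_\mu$ is finite.

\subsubsection{Monotone densities}

\begin{lemma}\label{lem:mono}
If $q\ge0$ is non-decreasing on $(0,\infty)$ and $q(t)=O(\log t)$ at infinity, then $q(t)dt$ is realizable.
\end{lemma}

\begin{proof}
Let $r\ge0$, and consider the chain of step $\delta$ with $N$ spins and $e^{-2J_k}=r\delta\le1$ for all $k$. The transfer matrix gives, for $h>0$,
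\[
\lim_{N\to\infty}\frac{\log Z(h)}{N\delta}=\frac1\delta\log\frac{\cosh\delta h+\sqrt{\sinh^2\delta h+r^2\delta^2}}{1+r\delta}.
\]
Letting $\delta\to0$, we find that $\Fc_1$ contains
\[
\sqrt{h^2+r^2}-r=\frac1\pi\int_r^\infty\log\Big(1+\frac{h^2}{t^2}\Big)\frac{t\,dt}{\sqrt{t^2-r^2}}.
\]
The case $r=0$ shows that Lebesgue measure is realizable. For $t>r>0$, the substitution $v=u^{-2}$ gives
\[
\frac2\pi\int_r^t\frac t{\sqrt{t^2-u^2}}\,\frac{r\,du}{u\sqrt{u^2-r^2}}=1.
\]
Hence $\mathbf 1_{\{t>r\}}dt$ is realizable for every $r\ge0$, and $q(t)dt$ is a mixture of these measures.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:free}}
The positive constants $c,C$ below depend only on $A,B,C_0,\theta,t_0$.

\emph{The gamma factor.} Let $\psi=\Gamma'/\Gamma$, and let $x$ run over $a,a+1,a+2,\dots$. The Weierstrass product reads
\[
\log\frac{\Gamma(a+h)}{\Gamma(a)}=\psi(a)h+\sum_x\Big(\frac hx-\log\Big(1+\frac hx\Big)\Big).
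\]
The integrals of $\log(1+h^2/t^2)$ over $(0,\infty)$ against $dt$ and against $x(x^2+t^2)^{-1}dt$ are $\pi h$ and $\pi\log(1+h/x)$. So the above function is $f_{\mu'}$, where $\mu'$ has density
\[
\beta_a(t)=\frac{\psi(a)}\pi+\frac1\pi\sum_x\frac{t^2}{x(x^2+t^2)}.
\]
We have $\beta_a(0)\ge\psi(\frac32)/\pi>0$, and
\begin{equation}\label{eq:beta}
\beta_a'(t)=\frac2\pi\sum_x\frac{xt}{(x^2+t^2)^2}\ge c\min(t,1/t).
\end{equation}
To see this, keep the first term if $t\le1$, and the terms with $t\le x\le3t$ otherwise. Also $\beta_a(t)=O(\log t)$ at infinity.

\emph{Smoothing the measure.} Put $\nu=(1-\theta)/4$ and $\Lambda(t)=At\log t+Bt$. Fix $R\ge1$ such that $\Lambda'\ge1$ on $[R,\infty)$ and $R^\nu\ge20C_0/\varepsilon$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(0,t_0/2]$ and to $0$ on $[3t_0/4,\infty)$. Write
\[
\mu=\chi\varrho\,dt+\mu_1+\mu_2,
\]
where $\mu_1$ is carried by $[t_0/2,R]$ and $\mu_2$ by $(R,\infty)$. Let $\ell_1$ be the convolution of $\mu_1$ with a fixed smooth probability density supported in $[-\varepsilon t_0/16,\varepsilon t_0/16]$. Let $\ell_2=\Lambda'\mathbf 1_{(R,\infty)}$ and $\ell=\ell_1+\ell_2$. Then $\ell$ vanishes on $(0,t_0/4)$ and $\ell(t)\le C\log(2+t)$.

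We claim that there is a Markov kernel $P(t,du)$ which maps $\ell(t)dt$ to $\mu_1+\mu_2$, and under which
\begin{equation}\label{eq:move}
|u-t|\le\frac\varepsilon4\min(t,t^{1-3\nu}).
\end{equation}
It suffices to couple $\ell_i\,dt$ with $\mu_i$ in this way for $i=1,2$, and to disintegrate the sum of the two couplings. For $i=1$ the convolution provides the coupling. For $i=2$, use the monotone map
\[
T(t)=\inf\{u\ge R;\ \mu((R,u])\ge\Lambda(t)-\Lambda(R)\},\qquad t>R,
\]
which sends $\ell_2\,dt$ to $\mu_2$. Put $D=5C_0t^\theta$. The choice of $R$ gives $D\le\frac\varepsilon4t^{1-3\nu}\le t$. By \eqref{eq:RvM}, for $R\le u\le2t$, the mass $\mu((R,u])$ differs from $\Lambda(u)-\Lambda(R)$ by at most $3C_0t^\theta<D$. As $\Lambda'\ge1$, it follows that $|T(t)-t|\le D$. The claim is proved.

\emph{A mixture of progressions.} Let $W>0$, and let $w$ be smooth and non-decreasing, equal to $0$ on $(0,t_0/16]$ and to $W$ on $[t_0/8,\infty)$. Define
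\[
E(t)=\{n\in\Od;\ n\le\max(1,t^\nu)\},
\]
\[
k(t)=\sum_{n\in\Od}\frac{w(t/\omega_n)}{\omega_n},\qquad k_0(t)=\sum_{n\in E(t)}\frac{w(t/\omega_n)}{\omega_n}.
\]
If $t\ge t_0/4$ and $n\in E(t)$, then $t/\omega_n\ge t_0/8$. Hence $k_0(t)\ge cW\log(2+t)$ for such $t$, and we fix $W$ so that $\ell\le k_0$. The function $k$ is smooth and vanishes near $0$. Moreover,
\[
0\le k'(t)\le\|w'\|_\infty\sum_{\omega_n\ge8t/t_0}\omega_n^{-2}\le C/t.
\]

For $\tau>0$ we build a random progression. Start from the points $t=\tau\omega_n$, $n\in\Od$. Independently for each $n$ such that $n\in E(t)$, with probability $\ell(t)/k_0(t)$, replace $t$ by a point $u$ drawn from $P(t,\cdot)$. Here $0/0=0$. Write the resulting points as $\tau(\omega_n+e_n)$. By \eqref{eq:move} and the definition of $E(t)$, a point which is moved satisfies
\[
|e_n|=\frac{\omega_n|u-t|}t\le\frac{\varepsilon n}2\min(1,t^{-3\nu})\le\frac\varepsilon{2n^2}.
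\]
Thus $\sum|e_n|\le\varepsilon$, and the progression is admissible. Its counting measure is realizable by Proposition \ref{prop:prog}.

Average this counting measure over the random choices, and integrate against $w(\tau)d\tau$. Before the moves, the points have density $k$. Those which are moved have density $k_0\cdot\ell/k_0=\ell$, and they arrive with intensity $\mu_1+\mu_2$. Therefore
\[
\mu_*=\mu_1+\mu_2+(k-\ell)\,dt
\]
is realizable.

\emph{Conclusion.} With $g=\chi\varrho+\ell_1-k$, we have
\[
\mu+m\beta_a\,dt=\mu_*+(g+\ell_2+m\beta_a)\,dt.
\]
The function $g$ is $C^1$, with $g(0+)\ge0$ and $|g'(t)|\le C\min(t,1/t)$. The function $\ell_2$ is non-negative and non-decreasing. By \eqref{eq:beta}, there is $m_0$ such that $g+\ell_2+m\beta_a$ is non-negative and non-decreasing for all $m\ge m_0$. Lemma \ref{lem:mono} completes the proof. \qed

\subsubsection{Proof of Corollary \ref{cor:zeta}}
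If $f_{s_0,m}\in\Fc$, then $\xi'/\xi$ has no pole in $\Re s>s_0$ by Proposition \ref{prop:closure}(3). Hence $\zeta$ has no zero there.

Conversely, assume that $\zeta\ne0$ on $\Re s>s_0$. Let $\beta+i\gamma$ run over the zeros of $\xi$ with $\gamma>0$, and let $N(t)$ count those with $\gamma\le t$. We use the following classical facts \cite{Ti}: $\xi$ has no real zeros, $\gamma>14$, and
\[
N(t)=\frac t{2\pi}\log\frac t{2\pi e}+O(\log(2+t)).
\]
In particular $N(t+1)-N(t)=O(\log(2+t))$.

Put $d=s_0-\beta\in[0,1]$, and let $\mathsf C$ be a standard Cauchy variable. Poisson's formula gives $\E\log(h^2+(\gamma+d\mathsf C)^2)=\log((h+d)^2+\gamma^2)$ for $h\ge0$. Hadamard's product then yields
\[
\log\frac{\xi(s_0+h)}{\xi(s_0)}=\sum\log\frac{(h+d)^2+\gamma^2}{d^2+\gamma^2}=f_\mu(h),
\]
where $\mu$ is the sum over the zeros of the laws of $|\gamma+d\mathsf C|$.

For $t\ge1$, the difference between $\Pp(|\gamma+d\mathsf C|\le t)$ and $\mathbf 1_{\{\gamma\le t\}}$ is at most $\min(1,|t-\gamma|^{-1})$ in absolute value. It is also at most $3t/\gamma^2$ when $\gamma>2t$. Summing over the zeros,
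\[
\mu((0,t])=N(t)+O(\log^2(2+t)).
\]
So \eqref{eq:RvM} holds with $\theta=\frac12$ and absolute constants. On $(0,1)$, the density of $\mu$ is
\[
\varrho(t)=\frac1\pi\sum\Big(\frac d{d^2+(t-\gamma)^2}+\frac d{d^2+(t+\gamma)^2}\Big).
\]
This is an even function. Since $\gamma>14$, both $\varrho$ and $\varrho''$ are bounded on $[-1,1]$ by an absolute constant. Theorem \ref{thm:free} applies with $t_0=1$ and $a=1+s_0$, and gives $f_{s_0,m}\in\Fc_1\subset\Fc$. \qed

\subsubsection{Proof of Proposition \ref{prop:polya}}
The first Laplace transform is $K_h(a)/K_0(a)$, where $K_h$ is the Macdonald function. Let $h$ be real, and set
\[
x_0=\log a,\qquad p(x)=K_0(e^x)^2,\qquad u(x)=K_h(e^x)/K_0(e^x).
\]
Bessel's equation gives $(pu')'=h^2pu$. As $x\to\infty$, we have $u\to1$ and $pu'\to0$. Hence
\[
u(x)=1+h^2\iint_{x<y<z}\frac{p(z)}{p(y)}\,u(z)\,dz\,dy.
\]
Since $K_1>K_0$, we have $p(z)/p(y)\le\exp(-2e^y(z-y))$ for $y<z$. The kernel is thus integrable over $x_0<y<z$, with integral $M_0$ say. As $u$ is bounded on $[x_0,\infty)$, iteration gives
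\begin{equation}\label{eq:series}
\frac{K_h(a)}{K_0(a)}=\sum_{j\ge0}h^{2j}\int_{x_0<y_1<z_1<\dots<y_j<z_j}\prod_{i=1}^j\frac{p(z_i)}{p(y_i)}\,dy\,dz,
\end{equation}
where the $j$th integral is at most $M_0^j/j!$. Both sides are entire, so the identity holds for all complex $h$.

Fix $L>x_0$. Place $N$ spins at the points $x_k=x_0+k\delta$, $1\le k\le N$, with $\delta=(L-x_0)/N$. Give the chain step $\delta$ and couplings defined by $\tanh J_k=p(x_{k+1})/p(x_k)\in(0,1)$. Write $e^{\delta h\sigma}=\cosh(\delta h)(1+\sigma\tanh\delta h)$. The variables $\sigma_k\sigma_{k+1}$ are independent with means $\tanh J_k$, so
\[
Z(h)=\cosh^N(\delta h)\sum_{j\ge0}\tanh^{2j}(\delta h)\sum_{k_1<\dots<k_{2j}}\prod_{i=1}^j\frac{p(x_{k_{2i}})}{p(x_{k_{2i-1}})}.
\]
The inner sum is at most $N^{2j}/(2j)!$. Letting $N\to\infty$, we obtain locally uniformly the series \eqref{eq:series} with the integration restricted to $z_j<L$. Letting then $L\to\infty$ proves the first claim.

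For the second, we use the operation which links P\'olya's lemma to the Lee-Yang theorem in \cite{Kac}. Add to a ferromagnet one spin of weight zero, coupled to each $\sigma_i$ with strength $\frac92\lambda_i$. Summing over the new spin multiplies the law of $M$ by $\cosh(9M/2)$, and replaces $Z(h)$ by
\[
\frac{Z(h+\frac92)+Z(h-\frac92)}{2Z(\frac92)}.
\]
This operation therefore preserves $\Ic$. Applying it to a dilation of the first example, with $a=2\pi$, gives the result. \qed

\end{document}
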